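# Optimal rates for the approximate separability of symmetrically penalized least squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Celentano showed that in the Gaussian sequence model, the proximal map of any symmetric convex penalty on $\mathbb R^p$ is within mean squared distance about $p^{-1/3}$ of a separable one. We determine the optimal rate, up to universal constants, for every dimension and signal norm. At a fixed positive signal-to-noise ratio it is $p^{-2/3}$. We prove the same optimal rate in the linear model with Gaussian design, for the distance between the two estimators computed from the same data. No strong convexity is assumed. The main tool is a bound on the density of a penalized least squares estimator with respect to the minimizer of Gordon's auxiliary problem.

## 1. Introduction

A *penalty* is a closed proper convex function $f:\mathbb R^p\to(-\infty,\infty]$, where $p\ge2$. It is *symmetric* if it is invariant under permutations of coordinates, and *separable* if $f(b)=\sum_i\rho(b_i)$. Its proximal map is
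$$P_f(y)=\arg\min_b\ \tfrac12\|y-b\|^2+f(b).$$
Let $\mathcal H$ be the class of nondecreasing 1-Lipschitz functions on $\mathbb R$. Applied coordinatewise, these are exactly the proximal maps of separable penalties. We write $\mu_y$ for the empirical distribution of the coordinates of $y$, and $\mu^{*\tau}=\mu*N(0,\tau^2)$.

Fix $\theta\in\mathbb R^p$. In the *sequence model* we observe $Y=\theta+\tau z$ with $z\sim N(0,I_p)$. In the *linear model* we observe $X$ and $y=X\theta+w$, where $X\in\mathbb R^{n\times p}$ has independent $N(0,1/n)$ entries and $w$ is independent of $X$. The estimator is
$$\hat\theta_f\in\arg\min_b\ \tfrac12\|y-Xb\|^2+f(b).$$

### 1.1 Previous results

Hu and Lu [HL] proved that the proximal map of SLOPE is asymptotically separable. Celentano [C, Theorem 2] treated every symmetric penalty. He constructed rules $\mathfrak A_f(\nu)\in\mathcal H$ such that, for every law $\mu$ with finite second moment and every $\epsilon\in(0,1/2]$,
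$$\mathbb P\Big(\tfrac1p\|P_f(Y)-\mathfrak A_f(\mu^{*\tau})(Y)\|^2>4\big(W_2(\mu,\mu_\theta)+\tau\sqrt\epsilon\big)^2\Big)\le \frac C\epsilon\exp\Big(-\frac{cp\epsilon^3}{\log^2\epsilon}\Big).\tag{1}$$
Here $c,C$ depend on $\|\theta\|^2/(p\tau^2)$. The bound is informative for $\epsilon\gtrsim p^{-1/3}\log p$.

In the linear model, [C, Theorem 5] gives the same rate for the squared $W_2$ distance between $\mu_{(\hat\theta_f,\theta)}$ and a scalar model, assuming that a fixed-point system has a solution. It compares empirical distributions, not the estimators themselves. To my knowledge, these are the best published bounds for general symmetric penalties, and no lower bound was known.

Related work includes the following.

- For $\theta=0$, $\mathbb EW_2^2(\mu_z,N(0,1))\asymp(\log\log p)/p$ [BL, BF].
- The convex Gaussian min-max theorem [TOH] compares optimal values. For the Lasso, it controls deviations $\epsilon$ of Lipschitz functions of $\hat\theta/\sqrt p$ with failure probability about $e^{-cn\epsilon^4}$ [MM, CMW].
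- Stein-type methods reach the scale $n^{-1/2}$ for particular statistics, such as debiased coordinates and leave-one-out errors. For general penalties they assume a strongly convex objective [BZ, B].
- Liang and Han [LH] compare permutation-invariant and separable Bayes oracles, a different question from ours.

### 1.2 New results

Put $L_m=\log\log(m+15)$ and
$$\Psi(p,B)=L_p+\min\Big\{\frac{B^2}{\log p},\ B^{2/3},\ p\Big\}.$$

**Theorem 1 (sequence model).** There are universal constants $c,C>0$ such that the following hold for all $p\ge2$, $B\ge0$ and $\tau>0$, with $\Psi=\Psi(p,B)$.

(a) If $\|\theta\|\le\tau B$ and $f$ is a symmetric penalty, there is a deterministic $\eta\in\mathcal H$ with $\mathbb E\|P_f(Y)-\eta(Y)\|^2\le C\tau^2\Psi$ and
$$\mathbb P\big(\|P_f(Y)-\eta(Y)\|>\tau(\sqrt{C\Psi}+x)\big)\le e^{-x^2/2}\qquad(x\ge0).$$

(b) If $\|\theta\|\le\tau B$, then (1) holds with right side $e^{-p\epsilon/8}$ for all $\epsilon\ge C\Psi/p$.

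(c) There are $\theta$ with $\|\theta\|\le\tau B$ and a symmetric penalty $f$ such that, for all measurable functions $\eta_1,\dots,\eta_p$,
$$\sum_i\mathbb E\big(P_f(Y)_i-\eta_i(Y_i)\big)^2\ge c\tau^2\Psi.$$

When $B^2\asymp p$, the optimal error per coordinate is therefore of order $p^{-2/3}$, with no logarithmic factor.

For the linear model, fix $\sigma>0$ and a penalty $f_0$. The usual fixed-point system for $\tau,\alpha>0$ is
$$\tau^2=\sigma^2+\frac1n\mathbb E\|P_0(Y)-\theta\|^2,\qquad \alpha=1-\frac1{n\tau}\mathbb E\langle z,P_0(Y)\rangle,\tag{2}$$
where $P_0=P_{f_0/\alpha}$ and $Y=\theta+\tau z$. The next theorem needs no symmetry.

**Theorem 2 (transfer to the linear model).** Let $(\tau,\alpha)$ solve (2), and let $K\ge\max\{p/n,\tau/\sigma,1/\alpha\}$. Let $f_1$ be another penalty, and put
$$P_1=P_{f_1/\alpha},\qquad D=\big(\mathbb E\|P_1(Y)-P_0(Y)\|^2\big)^{1/2}.$$
Let $F:\mathbb R^p\to\mathbb R$ be 1-Lipschitz. There are $c,C>0$, depending only on $K$, such that for $1\le x\le c\sqrt n$ each statement below holds with probability at least
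$$1-Ce^{-cx^2}-\mathbb P\big(\big|\|w\|-\sigma\sqrt n\big|>\tau x\big).\tag{3}$$

(a) $\hat\theta_{f_0}$ exists and is unique. It equals $P_0(\hat u)$, where $\hat u=\hat\theta_{f_0}+X^\top(y-X\hat\theta_{f_0})/\alpha$, and
$$|F(\hat u)-\mathbb EF(Y)|\le C\tau x.$$

(b) If $D\le c\tau\sqrt n$, then $\hat\theta_{f_1}$ also exists and is unique, and $\|\hat\theta_{f_1}-\hat\theta_{f_0}\|\le C(D+\tau x)$.

(c) Every minimizer $\hat\theta_{f_1}$ satisfies $\|\hat\theta_{f_1}-\hat\theta_{f_0}\|\ge cD-C\tau x$.

For $w\sim N(0,\sigma^2I)$, the last term in (3) can be absorbed into $Ce^{-cx^2}$. Part (a) then replaces the exponent $n\epsilon^4$ mentioned above by $n\epsilon^2$, for isotropic designs and every convex penalty.

**Corollary 3 (separability on the same data).** Let $f$ be symmetric and $\|\theta\|\le\tau B$. Assume one of the following:

1. (2) holds for $f_0=f$, and $\eta$ is the rule of Theorem 1(a) for $f/\alpha$.
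2. (2) holds with $P_0=\eta:=\mathfrak A_{f/\alpha}(\mu_\theta^{*\tau})$. This is the hypothesis of [C, Theorem 5] in our normalization.

Let $f_{\rm sep}$ be a separable penalty with $P_{f_{\rm sep}/\alpha}=\eta$. Let $\nu$ be the law of $(\eta(\Theta+\tau Z),\Theta)$, with $\Theta\sim\mu_\theta$ and $Z\sim N(0,1)$ independent. With constants as in Theorem 2, suppose $\Psi(p,B)\le cn$ and $1\le x\le c\sqrt n$. Then with probability at least (3),
$$\|\hat\theta_f-\hat\theta_{f_{\rm sep}}\|^2\le C\tau^2\big(\Psi(p,B)+x^2\big),\tag{4}$$
$$p\,W_2^2\big(\mu_{(\hat\theta_f,\theta)},\nu\big)\le C\tau^2\big((p+B^2)^{1/3}\log p+x^2\big).\tag{5}$$

The order $p^{1/3}$ in (4) for $B^2\asymp p$ is optimal. More precisely, fix $K_0,M_0>0$, and let $p$ be large with $p/n\le K_0$. There are $\theta$ with $\|\theta\|^2\le M_0p$, a symmetric $f$, and $\sigma,\alpha\in[1/2,1]$ satisfying (2) with $\tau=1$, with the following property. For $w\sim N(0,\sigma^2I)$ and each separable $f_1$, with probability at least $1-Ce^{-cp^{1/3}}$ every minimizer satisfies $\|\hat\theta_f-\hat\theta_{f_1}\|^2\ge cp^{1/3}$. Here $c,C$ depend on $K_0,M_0$.

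The system (2) is solvable in wide generality, in particular for all norms.

**Proposition 4.** If $n>p$, or if $f_0$ has a unique minimizer, then (2) has a solution.

### 1.3 Standard facts

**(F1)** Proximal maps are exactly the 1-Lipschitz gradients of convex functions [Mo]. If $P$ is one, then $2P-I$ is 1-Lipschitz. Hence the difference of two proximal maps is 1-Lipschitz.

**(F2)** If $F$ is 1-Lipschitz, then $\operatorname{Var}F(z)\le1$ and $\mathbb P(F(z)>\mathbb EF(z)+x)\le e^{-x^2/2}$.

**(F3)** With probability at least $1-2e^{-x^2/2}$, an $m\times k$ standard Gaussian matrix $G$ satisfies $\sqrt m-\sqrt k-x\le\|Gv\|\le\sqrt m+\sqrt k+x$ for all unit vectors $v$ [DS].

By rescaling, we take $\tau=1$ in the proofs of Theorems 1 and 2 and Corollary 3.

## 2. Upper bounds in the sequence model

Let $y^\uparrow$ be the increasing rearrangement of $y$, and let $Y'$ be an independent copy of $Y$. Define
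$$V(\theta)=\mathbb E\|Y^\uparrow-\mathbb EY^\uparrow\|^2=\tfrac12\,\mathbb E\min_\Pi\|Y-\Pi Y'\|^2,$$
where $\Pi$ ranges over permutation matrices. The second expression shows that $V$ is subadditive over partitions of the coordinates and is at most their number. It is also invariant under a common shift of the coordinates.

**Lemma 5.** If $\|\theta\|\le B$, then $V(\theta)\le C\Psi(p,B)$. If the coordinates of $\theta\in\mathbb R^m$ lie in an interval of length 1, then $V(\theta)\le CL_m$.

*Proof. Step 1: an integral bound.* Suppose $\theta\in[-a,a]^m$, and put $T=a+\sqrt{2\log m}$. Let $\varphi,\Phi$ be the standard normal density and distribution function. We claim
$$V(\theta)\le C+C\int_{-T}^T\frac{\sum_i\Phi(s-\theta_i)\Phi(\theta_i-s)}{\sum_i\varphi(s-\theta_i)}\,ds.\tag{6}$$
We use a truncated form of the comparison between $W_2$ and $\dot H^{-1}$ [BL, P].

Let $F$ and $q$ be the distribution function and density of $\mu_\theta^{*1}$. Let $[\cdot]$ denote clipping to $[-T,T]$. For a smooth distribution function $G$ and $0\le r<1$, the mixture $F_r=(1-r)F+rG$ has density $q_r\ge(1-r)q$, and $\partial_rF_r^{-1}=((F-G)/q_r)\circ F_r^{-1}$. Hence
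$$\big\|\partial_r[F_r^{-1}]\big\|_{L^2(0,1)}^2\le\frac1{1-r}\int_{-T}^T\frac{(F-G)^2}q.$$
Taking square roots and integrating in $r$ gives
$$\big\|[F^{-1}]-[G^{-1}]\big\|_{L^2}^2\le4\int_{-T}^T(F-G)^2/q.$$
By mollification, this also holds when $G$ is the empirical distribution function $\hat F$ of $Y$.

Since $\mathbb E(|z_1|-u)_+^2\le e^{-u^2/2}$ for $u\ge0$, clipping changes each of $F^{-1}$ and $\hat F^{-1}$ by at most $1/m$ in expected squared norm. Finally,
$$V(\theta)\le m\,\mathbb E\|\hat F^{-1}-F^{-1}\|_{L^2}^2,\qquad \mathbb E(\hat F(s)-F(s))^2=m^{-2}\sum_i\Phi(s-\theta_i)\Phi(\theta_i-s).$$
These facts prove (6).

Mills' inequality gives $\Phi(s)\Phi(-s)\le C\varphi(s)/(1+|s|)$. For $a=1/2$, the integrand in (6) is therefore at most $C/(1+|s|)$. This proves the bound $CL_m$.

*Step 2: the term $B^{2/3}$.* Let $n_k$ count the coordinates of $\theta$ in $[k-\frac12,k+\frac12)$. Then $\sum_kk^2n_k\le4B^2$. So the number $N_j$ of indices $k\ne0$ with $n_k\ge2^j$ satisfies $2^jN_j^3\le CB^2$. By subadditivity,
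$$V(\theta)\le CL_p+C\sum_{k\ne0,\ n_k>0}L_{n_k}\le CL_p+C\sum_{j\ge0}N_j\le C(L_p+B^{2/3}).$$

*Step 3: the term $B^2/\log p$.* Because $V\le p$, it remains to treat large $p$ with $B^2\le(\log p)^{3/2}$. Put $a=\frac12\sqrt{\log p}$. At most $4B^2/\log p$ coordinates have $|\theta_i|>a$, and each contributes at most 1. Apply (6) to the others.

For $2a\le|s|\le T\le Ca$, the integrand is at most $C/a$. At most $4B^2$ coordinates have $|\theta_i|>1/2$, and at least $p/2$ do not. So for $|s|\le2a$ the integrand is at most
$$\frac C{1+|s|}+\frac{8B^2}{p\,\varphi(2a+1/2)}\le\frac C{1+|s|}+Cp^{-1/4}.$$
Thus $V(\theta)\le CL_p+4B^2/\log p$. ∎

**Proof of Theorem 1(a).** Put $m=\mathbb EY^\uparrow$ and $b=P_f(m)$. The map $P_f$ is monotone, is 1-Lipschitz, and commutes with permutations. Comparing $m$ with the vector obtained by swapping coordinates $i$ and $j$ gives
$$(b_i-b_j)(m_i-m_j)\ge0,\qquad |b_i-b_j|\le|m_i-m_j|.$$
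Linear interpolation therefore gives $\eta\in\mathcal H$ with $\eta(m_i)=b_i$ for all $i$. By (F1), $P_f-\eta$ is 1-Lipschitz, and it vanishes at every permutation of $m$. Hence $\|P_f(Y)-\eta(Y)\|\le\|Y^\uparrow-m\|$. Apply Lemma 5 and (F2). ∎

**Proof of Theorem 1(b).** By [C, Proposition 4.1], for every $y$ and every law $\nu$ with finite second moment,
$$\|P_f(y)-\mathfrak A_f(\nu)(y)\|\le2\sqrt p\,W_2(\mu_y,\nu).\tag{7}$$
Since $\mu_\theta^{*1}=\mathbb E\mu_{Y'}$ and $W_2^2$ is convex in each argument,
$$p\,\mathbb EW_2^2(\mu_Y,\mu_\theta^{*1})\le p\,\mathbb EW_2^2(\mu_Y,\mu_{Y'})=2V(\theta).\tag{8}$$
The function $y\mapsto\sqrt p\,W_2(\mu_y,\mu_\theta^{*1})$ is 1-Lipschitz. So (F2) gives $\mathbb P(W_2(\mu_Y,\mu_\theta^{*1})>\sqrt\epsilon)\le e^{-p\epsilon/8}$ whenever $p\epsilon\ge8V(\theta)$. Conclude using (7) and $W_2(\mu_\theta^{*1},\mu^{*1})\le W_2(\mu_\theta,\mu)$. ∎

## 3. Lower bounds: proof of Theorem 1(c)

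The infimum over $\eta_1,\dots,\eta_p$ in (c) equals
$$\mathcal N(f,\theta)=\sum_i\mathbb E\operatorname{Var}\big(P_f(Y)_i\mid Y_i\big).$$
It suffices to attain each of the two terms of $\Psi$ separately.

### 3.1 The signal-dependent term

For $1\le k\le p/2$, put $a=4+\sqrt{2\log p}$ and $h_j=8(k+1-j)$. Set $\theta_{2j-1}=\theta_{2j}=a+2h_j$ for $j\le k$, and $\theta_i=0$ for $i>2k$. Then $\|\theta\|^2\le C(k\log p+k^3)$.

Let $S_m(b)$ be the sum of the $m$ largest coordinates of $b$. Let $f$ be the convex indicator of the symmetric convex set
$$\mathcal C=\Big\{b\in[0,\infty)^p:\ S_{2j}(b)\le2\sum_{l\le j}h_l\ \text{ for }j<k,\quad \sum_ib_i\le2\sum_{l\le k}h_l\Big\}.$$
Define a 1-Lipschitz affine map $\xi\mapsto b(\xi)$ by
$$b_{2j-1}=h_j+\frac{\xi_{2j-1}-\xi_{2j}}2,\qquad b_{2j}=h_j-\frac{\xi_{2j-1}-\xi_{2j}}2,\qquad b_i=0\quad(i>2k).$$

Suppose $|\xi_i|\le4$ for $i\le2k$ and $\xi_i\le a$ for $i>2k$. We claim that $P_f(\theta+\xi)=b(\xi)$. The pairs of $b(\xi)$ are in decreasing order, so $b(\xi)\in\mathcal C$ and all $k$ sum constraints are active. The numbers $\Lambda_j=a+h_j+(\xi_{2j-1}+\xi_{2j})/2$ are nonincreasing and at least $a$. Moreover,
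$$\theta+\xi-b(\xi)=\sum_{j<k}(\Lambda_j-\Lambda_{j+1})\mathbf 1_{\{1,\dots,2j\}}+\Lambda_k\mathbf 1-\sum_{i>2k}(\Lambda_k-\xi_i)e_i.$$
This vector lies in the normal cone of $\mathcal C$ at $b(\xi)$, which proves the claim.

Now let $\xi$ be $z$ clipped to these ranges. Then $\|P_f(Y)-b(z)\|\le2\|z-\xi\|$ and $\mathbb E\|z-\xi\|^2\le3ke^{-8}$. Also $\operatorname{Var}(b_i(z)\mid z_i)=1/4$ for $i\le2k$. The triangle inequality in $L^2$ gives
$$\sqrt{\mathcal N(f,\theta)}\ge\sqrt{k/2}-2\sqrt{3ke^{-8}}\ge\sqrt{k/3}.\tag{9}$$
Take $k=\lfloor c\min\{B^2/\log p,B^{2/3},p\}\rfloor$ with $c$ small. If this is zero, the second term of $\Psi$ is at most $CL_p$, and the next construction suffices.

### 3.2 The term $\log\log p$

Take $\theta=0$. Projection onto the constant vectors has $\mathcal N=1-1/p\ge1/2$, so we may assume that $p$ is large.

For $1\le j\le\log p$, let $I_j=(\sqrt j,\sqrt{j+1})$, of length $w_j\asymp j^{-1/2}$. Fix a nonzero $\phi\in C_c^\infty(0,1)$ with $|\phi|,|\phi'|,|\phi''|\le1/2$. Put
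$$\phi_j(s)=w_j\,\phi\Big(\frac{s-\sqrt j}{w_j}\Big),\qquad R_j(y)^2=\sum_i\phi_j(y_i)^2,\qquad r_j^2=\mathbb ER_j(z)^2,$$
$$U(y)=\tfrac14\|y\|^2+\tfrac12\sum_j(R_j(y)-r_j)_+^2.$$

The gradient of $v\mapsto\frac12(\|v\|-r_j)_+^2$ is $(1-r_j/\|v\|)_+v$, which is 1-Lipschitz. So along any line with direction $e$, the $j$th summand of $U$ has a Lipschitz derivative. Its second derivative is almost everywhere bounded in absolute value by
$$\sum_i\big(\phi_j'(y_i)^2+|\phi_j\phi_j''|(y_i)\big)e_i^2\le\tfrac12\sum_{i:\,y_i\in I_j}e_i^2.$$
The intervals $I_j$ are disjoint, so $U$ is convex with 1-Lipschitz gradient. Hence $\nabla U=P_f$ for the symmetric penalty $f=U^*-\frac12\|\cdot\|^2$. When $z_1\in I_j$,
$$P_f(z)_1=z_1/2+(\phi_j\phi_j')(z_1)\,\big(1-r_j/R_j(z)\big)_+.$$

Let $N_j=p\,\mathbb P(z_1\in I_j)\ge c\sqrt{p/\log p}$. The normal density varies by at most a factor $e^{1/2}$ on $I_j$. The variables $\phi_j(z_i)^2/w_j^2$ lie in $[0,1]$ and vanish with probability at least $1/2$. Their mean and variance are therefore both of order $N_j/p$.

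By the Berry–Esseen theorem, conditionally on $z_1$, each of the events
$$R_j^2\le r_j^2\qquad\text{and}\qquad R_j^2\ge r_j^2(1+N_j^{-1/2})$$
has probability at least $c$. Thus $\operatorname{Var}((1-r_j/R_j)_+\mid z_1)\ge c/N_j$. Since $p\,\mathbb E(\phi_j\phi_j')(z_1)^2\ge cN_jw_j^2$, we conclude that
$$\mathcal N(f,0)\ge c\sum_{j\le\log p}w_j^2\ge cL_p.\qquad∎$$

## 4. A density comparison with Gordon's auxiliary problem

Call $f$ *regular* if it is smooth and its Hessian is bounded above and below by positive multiples of $I$. In this section $f$ is regular and $w=\sigma\varepsilon$, where $\varepsilon\sim N(0,I_n)$. For $b\in\mathbb R^p$, write
$$v=b-\theta,\qquad t=t(b)=\sqrt{\sigma^2+\|v\|^2/n},\qquad \Sigma=I-\frac{vv^\top}{nt^2}.$$
Then $\det\Sigma=\sigma^2/t^2$, $\Sigma\succeq(\sigma^2/t^2)I$, and $\Sigma^{-1}=I+vv^\top/(n\sigma^2)$.

For the estimator $\hat\theta=\hat\theta_f$, put
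$$\hat\kappa=\frac{\|y-X\hat\theta\|}{\sqrt n\,t(\hat\theta)},\qquad \hat A=\nabla^2f(\hat\theta)+X^\top X.$$
For $(g,g_0)\sim N(0,I_{p+1})$, define the auxiliary objective $\mathcal L$ by
$$\beta(b)=t(b)-\frac{\langle g,v\rangle}n-\frac{\sigma g_0}{\sqrt n},\qquad \mathcal L(b)=\frac n2\beta(b)_+^2+f(b).$$
It is strongly convex. Let $\tilde\theta$ be its minimizer, and put $\tilde\kappa=\beta(\tilde\theta)/t(\tilde\theta)$.

**Theorem 6.** The law of $(\hat\theta,\hat\kappa)$ has a density with respect to the law $\tilde{\mathbb P}$ of $(\tilde\theta,\tilde\kappa)$. At $(b,\kappa)$, this density is zero if $\kappa\le0$, and otherwise is at most
$$\min\big\{\pi/\sqrt{2\kappa},\ 2\sqrt{\pi n}\big\}.$$

The proof uses the Kac–Rice method [AW], applied to convex empirical risk minimization in [AMS]. The determinant weighting of the conditional design also appears in [B]. The additional observation here is that the Gaussian factors in the two densities cancel exactly.

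*Proof. Step 1: the estimator.* Fix $b$, and put $q=\nabla f(b)$ and $H=\nabla^2f(b)$. The vector $h=(y-Xb)/t$ is standard Gaussian. Gaussian conditioning gives
$$X=-\frac{hv^\top}{nt}+\frac1{\sqrt n}G\Sigma^{1/2},$$
where $G$ is a standard Gaussian matrix independent of $h$. The three variables
$$\kappa=\frac{\|h\|}{\sqrt n},\qquad \zeta=\frac{\Sigma^{1/2}G^\top h}{\|h\|},\qquad W=\frac1nG^\top\Big(I-\frac{hh^\top}{\|h\|^2}\Big)G$$
are independent. The vector $\zeta$ has the $N(0,\Sigma)$ density $\varphi_\Sigma$. The matrix $nW$ is Wishart with $n-1$ degrees of freedom. The density of $\kappa$ is
$$\chi(\kappa)=\frac{2(n/2)^{n/2}}{\Gamma(n/2)}\,\kappa^{n-1}e^{-n\kappa^2/2}.$$

The gradient and Hessian of the penalized least squares objective at $b$ are
$$Z(b)=q+\kappa^2v-t\kappa\zeta,\qquad A(b)=H+\frac{(q-Z)(q-Z)^\top}{nt^2\kappa^2}+\Sigma^{1/2}W\Sigma^{1/2}.$$
Thus $Z=0$ exactly when $\zeta=\zeta_0:=(q+\kappa^2v)/(t\kappa)$. In that case $A=\Sigma^{1/2}Q\Sigma^{1/2}$, where
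$$Q=M+W,\qquad M=\Sigma^{-1/2}\Big(H+\frac{qq^\top}{nt^2\kappa^2}\Big)\Sigma^{-1/2}\succ0.$$

We have $\hat\kappa>0$ almost surely. Indeed, a zero residual forces $\hat\theta$ to be the deterministic minimizer of $f$, and the residual there is almost surely nonzero.

Let $\psi(b,\kappa,A)$ be continuous with compact support in $\{\kappa>0\}$, and let $k_\delta$ be an approximate identity on $\mathbb R^p$. Since $b\mapsto Z(b)$ is a diffeomorphism,
$$\int\psi(b,\kappa(b),A(b))\,k_\delta(Z(b))\det A(b)\,db\longrightarrow\psi(\hat\theta,\hat\kappa,\hat A)$$
boundedly. Given $(\kappa,W)$, the density of $Z(b)$ is continuous, and it is uniformly bounded for $(b,\kappa)$ in the relevant compact set. Taking expectations gives
$$\mathbb E\psi(\hat\theta,\hat\kappa,\hat A)=\iint\chi(\kappa)\,\frac{\varphi_\Sigma(\zeta_0)\det\Sigma}{(t\kappa)^p}\,\mathbb E_W\big[\psi(b,\kappa,\Sigma^{1/2}Q\Sigma^{1/2})\det Q\big]\,d\kappa\,db.\tag{10}$$
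Both sides define Radon measures, so (10) extends to all nonnegative Borel $\psi$.

*Step 2: the auxiliary problem.* For $\beta>0$, we have $\tilde\theta=b$ and $\beta(\tilde\theta)=\beta$ if and only if
$$g=\frac q\beta+\frac vt,\qquad \frac{\sigma g_0}{\sqrt n}=t-\frac{\langle g,v\rangle}n-\beta.$$
These equations define a bijection from $\mathbb R^p\times(0,\infty)$ onto $\{(g,g_0):\tilde\kappa>0\}$. Differentiating,
$$dg=\Big(\frac H\beta+\frac\Sigma t\Big)db-\frac q{\beta^2}\,d\beta,\qquad \frac{\sigma\,dg_0}{\sqrt n}+\frac{\langle v,dg\rangle}n=-\frac{\langle q,db\rangle}{n\beta}-d\beta.$$
Write $\beta=t\kappa$. A Schur complement shows that the absolute Jacobian in the variables $(b,\beta)$ is
$$\frac{\sqrt n}\sigma\det\Big(\frac H\beta+\frac\Sigma t+\frac{qq^\top}{n\beta^3}\Big)=\frac{\sqrt n}\sigma\,\frac{\det\Sigma\,\det(M+\kappa I)}{(t\kappa)^p}.$$
Changing from $\beta$ to $\kappa$ contributes a factor $t$. Moreover,
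$$(g,g_0)=\Big(\zeta_0,-\frac{\langle\zeta_0,v\rangle}{\sqrt n\,\sigma}\Big)+\frac{1-\kappa}t\,(v,\sqrt n\,\sigma).$$
The two summands are orthogonal, so $\|(g,g_0)\|^2=\zeta_0^\top\Sigma^{-1}\zeta_0+n(1-\kappa)^2$. On $\{\kappa>0\}$, the Lebesgue density of $\tilde{\mathbb P}$ is therefore
$$\sqrt{\frac n{2\pi}}\,e^{-n(1-\kappa)^2/2}\,\frac{\varphi_\Sigma(\zeta_0)\det\Sigma}{(t\kappa)^p}\,\det(M+\kappa I).$$

*Step 3: the ratio.* Comparing this with (10) gives
$$\mathbb E\psi(\hat\theta,\hat\kappa,\hat A)=\int_{\kappa>0}\omega(\kappa)\,\frac{\mathbb E_W[\psi(b,\kappa,\Sigma^{1/2}Q\Sigma^{1/2})\det Q]}{\det(M+\kappa I)}\,d\tilde{\mathbb P},\tag{11}$$
where
$$\omega(\kappa)=\gamma_n\,e^{-n\kappa}\frac{(n\kappa)^{n-1}}{(n-1)!},\qquad \gamma_n=2\sqrt{\pi n}\,e^{R(n)-R(n/2)}\le2\sqrt{\pi n}.$$
Here $R$ is the decreasing remainder in Stirling's formula $\Gamma(s)=\sqrt{2\pi}\,s^{s-1/2}e^{-s+R(s)}$.

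The law of $W$ is orthogonally invariant. To compute expectations of spectral functions of $Q$, we may thus take $M=\operatorname{diag}(m_i)$. Write $W_S$ for a principal submatrix and $m^S=\prod_{i\in S}m_i$. Then
$$\det Q=\sum_{S\subseteq\{1,\dots,p\}}m^{S^c}\det W_S.\tag{12}$$
If $|S|=k<n$, then $\det(nW_S)$ is distributed as a product of independent $\chi^2_j$ variables, $n-k\le j\le n-1$. If $k\ge n$, it is zero. Put $a_k=\mathbb E\det W_S$, and let $N$ be Poisson with mean $n\kappa$. Then
$$\omega(\kappa)\,a_k\,\kappa^{-k}=\gamma_n\,\mathbb P(N=n-1-k),\qquad \mathbb E(\det W_S)^2\le a_k^2\prod_{j=1}^{n-1}\frac{j+2}j\le n^2a_k^2.\tag{13}$$

Let $\mathcal T$ be a random set, independent of $N$, that contains each $i$ independently with probability $\kappa/(m_i+\kappa)$. By (11)–(13), the required density is exactly
$$\gamma_n\,\mathbb P(N+|\mathcal T|=n-1).$$
By Fourier inversion, every atom of $N$ has mass at most
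$$\frac1{2\pi}\int_{-\pi}^\pi e^{-n\kappa(1-\cos s)}\,ds\le\sqrt{\frac\pi{8n\kappa}}.$$
Both bounds follow. ∎

## 5. Proof of Theorem 2

Constants now depend only on $K$. Monotonicity of $P_0$ gives $1/K\le\alpha\le1$. We may assume that $n$ is large, since otherwise the range of $x$ is empty.

In Lemmas 7–9, $\alpha$ is fixed, the penalties are regular, and the noise is $\sigma\varepsilon$ at an arbitrary level $\sigma\ge1/(2K)$. We describe a penalty by the map $P=P_{f/\alpha}$. Regularity is equivalent to $P$ being smooth with $\delta I\preceq\nabla P\preceq(1-\delta)I$ for some $\delta>0$. By (F1), such maps form a convex class.

Define the defect in (2) by
$$e(P,\sigma)=\sqrt n\,\Big|\sqrt{\sigma^2+\tfrac1n\mathbb E\|P(Y)-\theta\|^2}-1\Big|+\sqrt n\,\Big|1-\tfrac1n\mathbb E\langle z,P(Y)\rangle-\alpha\Big|.$$
The triangle and Cauchy–Schwarz inequalities give
$$e(P',\sigma')\le e(P,\sigma)+C\|P'(Y)-P(Y)\|_{L^2}+\sqrt n\,|\sigma'-\sigma|.\tag{14}$$

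**Lemma 7 (concentration).** Let $e=e(P,\sigma)$, $x\ge1$ and $e+x\le c\sqrt n$. For each 1-Lipschitz $F$, with probability at least $1-Ce^{-cx^2}$,
$$\sqrt n\,|t(\hat\theta)-1|+\sqrt n\,|\hat\kappa-\alpha|+|F(\hat u)-\mathbb EF(Y)|\le C(e+x).\tag{15}$$

*Proof.* Since $\hat u=\hat\theta+\nabla f(\hat\theta)/\alpha$, (15) is a statement about $(\hat\theta,\hat\kappa)$. We first prove it for $(\tilde\theta,\tilde\kappa)$.

Put $b_0=P(\theta+g)$ and $v_0=b_0-\theta$. The quantities $\|g\|$, $\|v_0\|$ and $\|g-v_0\|$ are 1-Lipschitz in $g$ and have $L^2$ norms at most $C\sqrt n$. By (F2), with probability at least $1-Ce^{-x^2/2}$, each is within $2x$ of its $L^2$ norm, $|g_0|\le x$, and $|F(\theta+g)-\mathbb EF(Y)|\le x$. On this event, polarization gives
$$|t(b_0)-1|+|\beta(b_0)-\alpha|\le C(e+x)/\sqrt n.$$
Hence the gradient
$$\nabla\mathcal L(b_0)=\beta(b_0)\big(v_0/t(b_0)-g\big)+\alpha(g-v_0)$$
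has norm at most $C(e+x)$.

On the same event, $t$ and $\beta$ are $C/\sqrt n$-Lipschitz in $b$. So $t\le2$ and $\beta\ge\alpha/2$ on a ball of radius $c_1\sqrt n$ around $b_0$. On this ball, $\nabla^2\mathcal L\succeq(\beta/t)\Sigma\succeq c_2I$. If $c$ is small, convexity gives $\|\tilde\theta-b_0\|\le C(e+x)$. This proves the bounds on $t(\tilde\theta)$ and $\tilde\kappa$.

Stationarity gives $\nabla f(\tilde\theta)=\beta(\tilde\theta)g-\tilde\kappa(\tilde\theta-\theta)$. Therefore
$$\|\tilde\theta+\nabla f(\tilde\theta)/\alpha-(\theta+g)\|\le C(e+x),$$
which proves the bound on $F$.

Taking $x$ to be a small multiple of $\sqrt n$ also shows that $\mathbb P(\tilde\kappa<\alpha/2)\le Ce^{-cn}$. By Theorem 6, (15) fails for the estimator with probability at most $C\alpha^{-1/2}e^{-x^2/2}+C\sqrt n\,e^{-cn}$. ∎

The next lemma takes the place of strong convexity. Let
$$\mathcal G=\{t(\hat\theta)\le2,\ \hat\kappa\ge\alpha/2\}.$$

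**Lemma 8 (inverse Hessian).** There is a constant $C_0$ such that
$$\mathbb E\big[\|\hat A^{-1}\|\,\mathbf 1\{\|\hat A^{-1}\|>C_0\}\,\mathbf 1_{\mathcal G}\big]\le Ce^{-cn}.$$

*Proof.* We use (11). Fix $(b,\kappa)$ with $t\le2$ and $\kappa\ge\alpha/2$. Then $\|A^{-1}\|\le16K^2\|Q^{-1}\|$. Let $E=\{\|Q^{-1}\|>C_1\}$, with $C_1$ chosen below, and put $C_0=16K^2C_1$. As before, take $M$ diagonal. Differentiating (12) in each $m_i$ gives
$$\|Q^{-1}\|\det Q\le\operatorname{tr}(Q^{-1})\det Q=\sum_Sm^{S^c}\sum_{i\in S}\det W_{S\setminus\{i\}}.$$
By Cauchy–Schwarz and (13),
$$\omega(\kappa)\,\frac{\mathbb E_W[\|Q^{-1}\|\mathbf 1_E\det Q]}{\det(M+\kappa I)}\le\frac{np\,\gamma_n}\kappa\,\mathbb P(E)^{1/2}\,\mathbb P(N+|\mathcal T|=n).$$
It suffices to show that one of the last two probabilities is at most $Ce^{-cn}$.

If $\mathbb E|\mathcal T|\ge(1-\alpha/4)n$, then $\mathbb E(N+|\mathcal T|)\ge(1+\alpha/4)n$. Chernoff's bound gives $\mathbb P(N+|\mathcal T|\le n)\le e^{-cn}$.

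Otherwise let $J=\{i:m_i\le\kappa\alpha/8\}$. Then
$$|J|\le(1+\alpha/8)\,\mathbb E|\mathcal T|\le(1-\alpha/8)n,$$
and $m_i\ge\alpha^2/16$ for $i\notin J$. Write $W=G_1^\top G_1/n$, with $G_1$ standard Gaussian of size $(n-1)\times p$. Apply (F3) to $G_1$ and to its columns in $J$. With probability at least $1-Ce^{-cn}$, every $\xi\in\mathbb R^p$ satisfies
$$\xi^\top Q\xi\ge\frac{\alpha^2}{16}\|\xi_{J^c}\|^2+\big(c\|\xi_J\|-C\|\xi_{J^c}\|\big)_+^2\ge\|\xi\|^2/C_1$$
for a suitable constant $C_1$. Thus $\mathbb P(E)\le Ce^{-cn}$. ∎

**Lemma 9 (perturbation).** For $0\le s\le1$, let $(P_s,\sigma_s)$ interpolate linearly between two pairs of the kind considered above. Let $b_s$ be the estimator for $P_s$ and the data $y_s=X\theta+\sigma_s\varepsilon$. Put $\Delta=P_1-P_0$, and suppose
$$e(P_0,\sigma_0)+\|\Delta(Y)\|_{L^2}+\sqrt n\,|\sigma_1-\sigma_0|\le\ell.$$
If $x\ge1$ and $\ell+x\le c\sqrt n$, then with probability at least $1-Ce^{-cx^2}$,
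$$\sup_s\|b_s-b_0\|\le C(\ell+x).$$

*Proof.* Write $u_s,A_s,t_s,\kappa_s,\mathcal G_s$ for the objects attached to $b_s$. The optimality condition is
$$b_s=P_s(u_s),\qquad u_s=b_s+X^\top(y_s-Xb_s)/\alpha.$$
Let $H_s$ be the Hessian of the penalty at $b_s$. Then $\nabla P_s(u_s)^{-1}=I+H_s/\alpha$. So the Jacobian in $b$ of $b-P_s(u)$ is the invertible matrix $\nabla P_s(u_s)A_s/\alpha$. The implicit function theorem gives
$$\dot b_s=\Delta(u_s)+A_s^{-1}\big[(\alpha I-X^\top X)\Delta(u_s)+(\sigma_1-\sigma_0)X^\top\varepsilon\big].$$

The event $\Omega=\{\|X\|\le2+\sqrt K,\ \|\varepsilon\|\le2\sqrt n\}$ has probability at least $1-Ce^{-cn}$. On $\Omega\cap\mathcal G_s$ we have $\|u_s-\theta\|\le C\sqrt n$. Since $\Delta$ is 1-Lipschitz and $\|\Delta(\theta)\|\le\ell+\sqrt p$, we also have $\|\Delta(u_s)\|\le C\sqrt n$. Hence, on this event,
$$\|\dot b_s\|\le C\big(\|\Delta(u_s)\|+\ell\big)+C\sqrt n\,\|A_s^{-1}\|\,\mathbf 1\{\|A_s^{-1}\|>C_0\}.$$

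By (14), $e(P_s,\sigma_s)\le C\ell$. Lemma 7 with $F=\|\Delta(\cdot)\|$ gives
$$\mathbb P\big(\|\Delta(u_s)\|>C(\ell+x')\big)\le Ce^{-cx'^2}\qquad(x\le x'\le c'\sqrt n).$$
Integrate this tail, using the bound $C\sqrt n$ beyond that range, and apply Lemma 8. For a constant $C_2$ we obtain
$$\mathbb E\big[(\|\dot b_s\|-C_2(\ell+x))_+\,\mathbf 1_{\Omega\cap\mathcal G_s}\big]\le Ce^{-cx^2}.$$
Now integrate in $s$ and use Markov's inequality. With probability at least $1-Ce^{-cx^2}$, the event $\Omega$ holds, (15) holds at $s=0$, and
$$\int_0^1\|\dot b_s\|\,\mathbf 1_{\mathcal G_s}\,ds\le C_2(\ell+x)+1.$$

On this event, let $[0,s^*]$ be the largest interval on which $\mathcal G_s$ holds. On it, $\|b_s-b_0\|\le C(\ell+x)$. Consequently $t_s$ and $t_s\kappa_s=\|y_s-Xb_s\|/\sqrt n$ stay within $C(\ell+x)/\sqrt n$ of $1$ and $\alpha$, respectively. If $c$ is small, both inequalities defining $\mathcal G_{s^*}$ are strict. By continuity, $s^*=1$. ∎

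### Completion of the proof

We return to the maps $P_0,P_1$ and the level $\sigma$ of Theorem 2.

*General noise.* All assertions depend on the data only through $(X^\top X,X^\top w,\|w\|)$. By rotation invariance, we may replace $w$ by $\sigma'\varepsilon$, where $\varepsilon$ is an independent standard Gaussian vector and $\sigma'=\|w\|/\|\varepsilon\|$. With probability at least (3), $|\sigma'-\sigma|\le4x/\sqrt n$.

*Smoothing.* For $0<\delta<1/2$, put
$$P_j^\delta(u)=\delta u+(1-2\delta)\,\mathbb EP_j(u+\delta z).$$
These maps correspond to regular penalties. As $\delta\to0$, they converge to $P_j$ locally uniformly, and $P_j^\delta(Y)\to P_j(Y)$ in $L^2$.

Assume $D\le c\sqrt n$, and take $\delta$ small. Apply Lemma 7 to $(P_0^\delta,\sigma)$. Apply Lemma 9, with $\ell=C(D+x)$, to five paths: the path from $(P_0^\delta,\sigma)$ to $(P_1^\delta,\sigma)$, and the four paths from $(P_j^\delta,\sigma)$ to $(P_j^\delta,\sigma\pm4x/\sqrt n)$. Let $b_j^\delta$ be the estimator for $P_j^\delta$ with noise $\sigma'\varepsilon$. With probability at least (3),
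$$\|b_1^\delta-b_0^\delta\|\le C(D+x),\qquad \|b_j^\delta-\theta\|\le C\sqrt n,\qquad \|y-Xb_j^\delta\|\ge c\sqrt n.$$
The two paths that vary only the noise level for $P_0^\delta$ allow $\ell=Cx$. They also give $|F(u_0^\delta)-\mathbb EF(Y)|\le Cx$, where $u_0^\delta=b_0^\delta+X^\top(y-Xb_0^\delta)/\alpha$.

By the reverse Fatou lemma, with probability at least (3) these inequalities hold for infinitely many $\delta\in\{1/k:k\ge3\}$. Pass to a convergent subsequence. The limits satisfy the same inequalities and solve
$$b=P_j\big(b+X^\top(y-Xb)/\alpha\big).$$
They are therefore minimizers for $f_j$, with nonzero residuals.

*Uniqueness.* Condition on $w$. For each large integer $R$, the function
$$X\mapsto\min_{\|b\|\le R}\ \tfrac12\|w-X(b-\theta)\|^2+f_j(b)$$
is locally Lipschitz, hence differentiable almost everywhere. At a point of differentiability, its gradient equals $-r(b-\theta)^\top$ for every minimizer $b$, where $r=y-Xb$. All global minimizers have the same residual, by strict convexity of the squared norm. So almost surely they coincide whenever that residual is nonzero.

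This proves (b). Taking $f_1=f_0$ proves (a).

*Part (c).* For a minimizer $\hat\theta_{f_1}$, put $\hat u_1=\hat\theta_{f_1}+X^\top(y-X\hat\theta_{f_1})/\alpha$, so that $\hat\theta_{f_1}=P_1(\hat u_1)$. On $\Omega$,
$$\|(P_1-P_0)(\hat u)\|\le\|\hat u-\hat u_1\|+\|\hat\theta_{f_1}-\hat\theta_{f_0}\|\le C\|\hat\theta_{f_1}-\hat\theta_{f_0}\|.$$
Apply (a) to $F=\|(P_1-P_0)(\cdot)\|$. This function is 1-Lipschitz by (F1), and $\mathbb EF(Y)\ge D-1$ by (F2). ∎

## 6. Remaining proofs

**Proof of Corollary 3.** Apply Theorem 2 with $(f_0,f_1)=(f,f_{\rm sep})$ in case 1, and with $(f_0,f_1)=(f_{\rm sep},f)$ in case 2. Theorem 1(a) in case 1, or (7) and (8) in case 2, gives $D^2\le C\Psi(p,B)$. This proves (4).

For (5), use (4) and Theorem 2(a) with $F(u)=\sqrt p\,W_2(\mu_{(P_0(u),\theta)},\nu)$. Since $\eta$ is 1-Lipschitz, convexity as in (8) gives
$$\mathbb EF(Y)\le D+\big(p\,\mathbb EW_2^2(\mu_{(Y,\theta)},\mu_{(Y',\theta)})\big)^{1/2}.$$
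Let $n_k$ be as in Lemma 5. Divide each occupied interval $[k-\frac12,k+\frac12)$ into $\lceil n_k^{1/3}\rceil$ equal pieces. Among the indices with $\theta_i$ in a given piece, match $Y$ to $Y'$ in increasing order. By Lemma 5, the expected squared cost for interval $k$ is at most $CL_pn_k^{1/3}+n_k\cdot n_k^{-2/3}$. Hölder's inequality gives
$$\sum_kn_k^{1/3}\le\Big(\sum_k(1+|k|)^2n_k\Big)^{1/3}\Big(\sum_{k:\,n_k>0}\frac1{1+|k|}\Big)^{2/3}\le C(p+B^2)^{1/3}(\log p)^{2/3}.$$
Since $L_p\le C(\log p)^{1/3}$, (5) follows.

For optimality, use the construction of §3.1 with $k=\lfloor(\epsilon p)^{1/3}\rfloor$ and a small constant $\epsilon$. The projection $P_f$ is unchanged when $f$ is rescaled. Every $b\in\mathcal C$ satisfies $\|b\|^2\le\|b\|_\infty\|b\|_1\le Ck^3$. So for large $p$, both $\|\theta\|^2$ and $\|P_f(Y)-\theta\|^2$ are at most $C\epsilon p$.

Define $\sigma$ and $\alpha$ by (2) with $\tau=1$. For small $\epsilon$, both lie in $[1/2,1]$. By (9), $D^2\ge k/3$ for every separable $f_1$. Apply Theorem 2(c) with $x$ a small multiple of $\sqrt k$. ∎

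**Proof of Proposition 4.** We use a variational argument of the kind found in [CMW, BK]. For a square-integrable function $U=U(z)$ with values in $\mathbb R^p$, put
$$t=\sqrt{\sigma^2+\mathbb E\|U\|^2/n},\qquad \beta=t-\mathbb E\langle z,U\rangle/n,\qquad J(U)=\frac n2\beta_+^2+\mathbb Ef_0(\theta+U).$$
The functional $J$ is proper, convex and lower semicontinuous on $L^2$. We check that its sublevel sets are bounded.

If $n>p$, this follows from $\beta\ge(1-\sqrt{p/n})\,t$ and an affine lower bound on $f_0$.

If $f_0$ has a unique minimizer, then $f_0(b)\ge a\|b\|-a'$ for some $a>0$ and $a'$. On a sublevel set, $\mathbb E\|U\|$ and $\beta_+$ are then bounded. Also, for every $R$,
$$\mathbb E\langle z,U\rangle\le R\,\mathbb E\|U\|+\|U\|_{L^2}\,\|z\mathbf 1_{\{\|z\|>R\}}\|_{L^2}.$$
Choosing $R$ so that the last factor is at most $\sqrt n/2$ bounds $\|U\|_{L^2}$.

Thus $J$ has a minimizer $U$, and $\beta_+(z-U/t)\in\partial f_0(\theta+U)$ almost surely. If $n>p$, then $\beta>0$. In the other case, $\beta\le0$ would make $\theta+U$ the unique minimizer of $f_0$. Then $U$ would be constant and $\beta=t>0$, a contradiction.

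Set $\tau=t$ and $\alpha=\beta/t$. Then $\theta+U=P_{f_0/\alpha}(\theta+\tau z)$, and (2) holds. ∎
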